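# Stochastic Targets for Branching Diffusions: Reduction to One Particle and Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic target problem for branching diffusions of Kharroubi and Ocello. We first show that it is equivalent to a target problem for a single particle, whose payoff is the supremum of the payoffs of all its possible descendants. We then prove that the value function is a viscosity solution of the associated variational inequality without any continuity assumption on the kernel, and we identify the smallest supersolution. Uniqueness follows from a new comparison theorem that allows controlled, possibly degenerate volatility together with a gradient constraint. The decay in the label assumed previously is replaced by a necessary and sufficient condition along the rays of the genealogical tree. Finally, we show that without a structural assumption the equation does not determine the value function.

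**MSC Classification:** 35K10, 49L20, 49L25, 60J80, 91G20

**Keywords:** stochastic target, branching diffusion, viscosity solution, comparison principle, gradient constraint.

## 1 Introduction

Many questions in stochastic control ask for a guarantee rather than a good average. The standard example is super-replication, where one seeks the least capital from which a liability can be met almost surely. Soner and Touzi [14, 15] developed such questions into the theory of stochastic target problems, based on a geometric dynamic programming principle (DPP).

The resulting Hamiltonian is a supremum over the controls that cancel the noise, a set called the kernel, and it is discontinuous. The subsolution property is usually obtained by assuming that the kernel has Lipschitz selections, as in Bouchard, Elie and Touzi [5]. Comparison is proved model by model or taken as a hypothesis, as in Bayraktar and Li [2] and, for a related boundary problem, in Bayraktar, Ding and Ekren [1].

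For controlled branching diffusions with an expected cost, viscosity characterisations were obtained by Claisse [6] and, with interactions, by Ocello [10]. Kharroubi and Ocello [8] introduced the target problem, in which every particle alive at the terminal time must meet a constraint. They showed that the value function is the unique solution of a system of variational inequalities indexed by the particle labels. To our knowledge this is the only uniqueness theorem for the problem. We refer throughout to its arXiv version.

That theorem assumes Lipschitz selections, uncontrolled positions, a Hausdorff-Lipschitz kernel, and uniform decay of the value function in the label. These hypotheses are more restrictive than they appear: they force the volatility of the positions to vanish (Remark 4.2).

In this paper we obtain a characterisation that covers genuine diffusions. We first prove that the branching can be eliminated exactly (Theorem 2.1). We then show that the value function is a viscosity solution without the selection assumption, and that the smallest supersolution is the value of an approximate target problem (Theorem 4.1). The two values agree when the positions are uncontrolled.

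Our main result, Theorem 4.2, contains the uniqueness theorem of [8]. It allows both drift and volatility to be controlled, and it gives the exact condition on the labels under which a solution equals the value function. Its structural assumption says that the kernel stays nonempty when the gradient is contracted towards the origin. We do not claim that this assumption is necessary, but some assumption is: two problems can have the same equation and different values (Proposition 4.3).

Several tools are borrowed. The ancestral Brownian motion comes from [8]. The description of a reachable set as the zero set of a control problem follows [14] and Bokanowski, Picarelli and Zidani [4]. For uncontrolled positions we use the penalisation of Peng [11], whose link with viscosity solutions was studied by Peng and Xu [12]. The comparison proof starts from the classical exponential change of unknown of Kruzhkov.

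Section 2 presents the problem, its reduction and an example. Section 3 collects the dynamic programming tools. Section 4 contains the PDE results and the counterexamples.

## 2 The problem

### 2.1 Branching diffusions

**Labels and noise.** Let $\mathcal I=\{\varnothing\}\cup\bigcup_{n\ge1}\mathbb N^n$ and fix $T>0$. We work on the canonical product space of independent $m$-dimensional Brownian motions $B^i$ and Poisson measures $Q^i$ on $[0,T]\times\mathbb N$, for $i\in\mathcal I$. The augmented filtration is $\mathbb F$. Each $Q^i$ has intensity $\gamma\,dt\sum_kp_k\delta_k$, where $\gamma>0$ and $(p_k)$ is a probability distribution.

Particle $i$ dies at the first atom of $Q^i$ after its birth. If that atom has mark $k$, the particle is replaced by $i0,\dots,i(k-1)$, which start from its current state. Put
$$\bar K=\sup\{k:p_k>0\},\qquad \mathcal I_i=\{i\ell_1\dots\ell_n:\ n\ge0,\ 0\le \ell_1,\dots,\ell_n<\bar K\}.$$
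Thus $\mathcal I_i$ consists of $i$ and its possible descendants. (The constant $\bar K$ of [8] is larger by one. The range used here is the range of indices that actually occur.)

**Controlled population.** Let $(A,d_A)$ be a Polish space with bounded metric. A control is a family $\alpha=(\alpha^i)$ of $A$-valued $\mathbb F$-progressive processes. During its life, particle $i$ has a state $\hat X=(X,Y)\in\mathbb R^d\times\mathbb R$ which solves
$$dX_s=\lambda(X_s,\nu_s)\,ds+\sigma(X_s,\nu_s)\,dB_s,\qquad dY_s=\lambda_Y(X_s,Y_s,\nu_s)\,ds+\sigma_Y(X_s,\nu_s)\cdot dB_s \tag{2.1}$$
with $(B,\nu)=(B^i,\alpha^i)$. We write $L^a$ and $\hat L^a$ for the generators of $X$ and $\hat X$ under the constant control $a$. The terminal constraints are given by functions $g_i:\mathbb R^d\to\mathbb R$.

The following standing assumptions of [8] hold throughout the paper.

**Assumption 2.1.**

1. $\sum_kkp_k<\infty$.
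2. The coefficients $\lambda,\sigma,\lambda_Y,\sigma_Y$ are $L$-Lipschitz in $(x,y)$ for each $a$, with $L>0$, and are bounded in $a$ at $(x,y)=0$.
3. They have a modulus of continuity in $a$ that does not depend on $(x,y)$.
4. Each $g_i$ is continuous.

For a fixed control and two initial values $y\le y'$, linearisation gives
$$Y^{y'}_T-Y^y_T\ge e^{-LT}(y'-y). \tag{2.2}$$

### 2.2 The stochastic target problem

Start from the single particle $i$ in state $(x,y)$ at time $t$. Let $\bar v_i(t,x)$ be the infimum of those $y$ for which some control ensures, almost surely, that $Y^j_T\ge g_j(X^j_T)$ for every $j$ alive at $T$. The value for a finite initial population is the maximum of the values of its members [8], so it suffices to study $\bar v$.

We compare it with a problem without branching. Let $G:\mathbb R^d\to(-\infty,\infty]$ be lower semicontinuous (lsc). Let $\mathcal U_t$ be the set of $A$-valued processes that are progressive for the increments after $t$ of one Brownian motion. With $(X,Y)$ solving (2.1) from $(t,x,y)$, set
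$$V[G](t,x)=\inf\{y:\ \exists\,\nu\in\mathcal U_t,\ \ Y_T\ge G(X_T)\text{ a.s.}\}.$$
We also use the bounded 1-Lipschitz function $d_G=1\wedge\operatorname{dist}(\cdot,\operatorname{epi}G)$, and the lsc functions
$$G_i=\sup_{j\in\mathcal I_i}g_j .$$

**Theorem 2.1.** *For every $i\in\mathcal I$, we have $\bar v_i=V[G_i]$ on $[0,T)\times\mathbb R^d$.*

In particular, $\bar v$ does not depend on $\gamma$, and it depends on $(p_k)$ only through $\bar K$.

*Proof.* For $j=i\ell_1\dots\ell_n\in\mathcal I_i$, write $j_r=i\ell_1\dots\ell_r$. Given a time $s$, put $S_0=s$ and let $S_{r+1}$ be the first atom of $Q^{j_r}$ after $S_r$, or $+\infty$ if there is none. Define $\bar B^{j,s}$ on $[s,T]$ by following the increments of $B^{j_r}$ on $(S_r,S_{r+1}]$ for $r<n$, and those of $B^j$ after $S_n$. By Lévy's theorem, this is an $\mathbb F$-Brownian motion.

**Step 1: $\bar v_i\le V[G_i]$.** Suppose that $\nu\in\mathcal U_t$ reaches the target $G_i$ from $(t,x,y)$. Write $\nu$ as a predictable functional of the driving path, and put $\alpha^j=\nu(\bar B^{j,t})$ for $j\in\mathcal I_i$.

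The paths $\bar B^{j,t}$ and $\bar B^{j_r,t}$ agree until $S_{r+1}$, so $\alpha^j$ and $\alpha^{j_r}$ also agree until then. Hence, if $j$ is alive at $T$, its ancestral trajectory is the solution of (2.1) driven by $\bar B^{j,t}$ with control $\nu(\bar B^{j,t})$. It therefore satisfies $Y^j_T\ge G_i(X^j_T)\ge g_j(X^j_T)$ almost surely.

**Step 2: a constraint on the event of no branching.** Let $\alpha$ be successful for the branching problem from $(t,x,y)$, with $t<T$. Let $\hat X$ solve (2.1) on all of $[t,T]$ with $(B^i,\alpha^i)$, and put $E_s=\{Q^i((t,s]\times\mathbb N)=0\}$. We claim that
$$Y_T\ge g_j(X_T)\quad\text{a.s. on }E_T,\quad\text{for every }j\in\mathcal I_i. \tag{2.3}$$
This is clear for $j=i$.

For $j\ne i$, fix $s\in(t,T)$ and start the times $S_r$ at $s$. Let $H_s$ be the event that $S_n<T<S_{n+1}$ and that the mark at $S_{r+1}$ exceeds $\ell_{r+1}$ for each $r<n$. This event has positive probability, depends only on the Poisson measures, and is independent of $\mathcal F_s$.

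Let $\hat X'$ equal $\hat X$ until $s$, and then follow the noises and controls of $j_0,\dots,j_n$ in succession. On $E_s\cap H_s$, particle $j$ is alive at $T$ in state $\hat X'_T$, so $d_{g_j}(\hat X'_T)=0$.

Under $\mathbb P(\cdot\mid H_s)$, the $B^k$ remain Brownian motions for the filtration enlarged by all the Poisson measures. The usual moment estimate thus gives $\mathbb E[|\hat X'_T-\hat X_s|^2\mid H_s]\le C(T-s)$, with $C$ independent of $s$. Consequently,
$$\mathbb E[\mathbf 1_{E_s}d_{g_j}(\hat X_s)]=\mathbb E[\mathbf 1_{E_s}d_{g_j}(\hat X_s)\mid H_s]\le\sqrt{C(T-s)}.$$
Letting $s\uparrow T$ proves (2.3).

**Step 3: $\bar v_i\ge V[G_i]$.** Since $\mathcal I_i$ is countable, $Y_T\ge G_i(X_T)$ almost surely on $E_T$. Choose a version of $\alpha^i$ that is predictable for the unaugmented filtration, and freeze all the noise except the increments of $B^i$ after $t$.

For almost every frozen value, $\alpha^i$ becomes an element of $\mathcal U_t$ and $\hat X$ becomes the corresponding solution. The event $E_T$ has positive probability and depends only on the frozen noise. By Fubini's theorem, one of these controls reaches the target $G_i$. ∎

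### 2.3 An example from fintech

In the cryptocurrency model of [8], $X$ is a log-price, $Y$ is a log-wealth, and $a\in A=[0,1]$ is the proportion of wealth invested in the asset. The data are
$$\lambda=b_0-\tfrac12c_0^2,\quad\sigma=c_0,\quad\lambda_Y=r_0+(b_0-r_0)a-\tfrac12c_0^2a^2,\quad\sigma_Y=c_0a,$$
$$g_i(x)=\log\big((K_i-e^x)^++\kappa_0\big),$$
with $c_0,\kappa_0>0$ and bounded positive strikes $K_i$. The function $G_i$ has the same form as $g_i$, with strike $K_i^*=\sup_{j\in\mathcal I_i}K_j$. We claim that
$$\bar v_i(t,x)=\log(K_i^*+\kappa_0)-r_0(T-t),\qquad t<T. \tag{2.4}$$

The control $a=0$ gives the upper bound. For the lower bound, use Theorem 2.1 and pass to the equivalent measure under which the asset has mean return $r_0-n$. Since $a\ge0$, discounted wealth is a supermartingale under this measure. As $n\to\infty$, the terminal price tends to zero in probability, and (2.4) follows.

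## 3 Dynamic programming

In this section $G$ is lsc and $V=V[G]$.

### 3.1 Dynamic programming principle

The next lemma is the geometric DPP of [14]; see also [8, Section 3].

**Lemma 3.1.** *Let $\nu\in\mathcal U_t$ and let $\tau$ be a stopping time with values in $[t,T]$.*

1. *If $Y_T\ge G(X_T)$ a.s., then $Y_\tau\ge V(\tau,X_\tau)$ a.s.*
2. *If $Y_\tau>V(\tau,X_\tau)$ a.s., then $y\ge V(t,x)$.*

*Proof.* The first assertion follows by conditioning on the path up to $\tau$.

For the second, shift time so that all controls belong to the Polish space $\mathcal U_0$, with distance $\mathbb E\int_0^Td_A(\nu_s,\nu'_s)\,ds$. The set of $(s,x,y,\nu)$ for which the target is reached is closed, by stability of (2.1) and closedness of $\operatorname{epi}G$. By (2.2), its projection contains $(\tau,X_\tau,Y_\tau)$ almost surely.

The Jankov–von Neumann theorem [3, Proposition 7.49] gives a selector, which is Borel outside a null set for the law of this triple. Apply a jointly measurable version of the selected control to the Brownian increments after $\tau$. The strong Markov property shows that the concatenated control reaches the target. ∎

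### 3.2 Staying above a smooth function

Put $N^a(x,p)=\sigma_Y(x,a)-\sigma(x,a)^\top p$. For $\varphi\in C^{1,2}$, write
$$N^a\varphi=N^a(x,D\varphi),\qquad\mathcal H^a\varphi=\lambda_Y(x,\varphi,a)-(\partial_t+L^a)\varphi .$$
By Assumption 2.1, these functions of $(t,x)$ are bounded and equicontinuous on compact sets, uniformly in $a$.

The next lemma replaces the Lipschitz selection assumption. The point is that the noise need not be cancelled. It is enough to keep it smaller than the distance to the barrier.

**Lemma 3.2.** *Let $\mathcal Q=[t_1,t_2)\times\mathcal O$, where $t_2\le T$ and $\mathcal O$ is an open ball or $\mathbb R^d$. Suppose that at every point of $\overline{\mathcal Q}$ some $a$ satisfies $N^a\varphi=0$ and $\mathcal H^a\varphi\ge0$. If $(t,x)\in\mathcal Q$ and $y>\varphi(t,x)$, then some $\nu\in\mathcal U_t$ gives $Y_\tau>\varphi(\tau,X_\tau)$ a.s., where $\tau$ is the exit time from $\mathcal Q$.*

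*Proof.* Put $\Delta_s=Y_s-\varphi(s,X_s)$ and $\Gamma^a=\max\{|N^a\varphi|,-\mathcal H^a\varphi\}$. Fix a dense sequence in $A$ and set $\tau_0=t$.

At time $\tau_k<\tau$, choose the first term $a_k$ of the sequence with $\Gamma^{a_k}(\tau_k,X_{\tau_k})<\Delta_{\tau_k}/2$. Keep this control until
$$\tau_{k+1}=\tau\wedge\inf\{s\ge\tau_k:\ \Gamma^{a_k}(s,X_s)\ge\Delta_s\}.$$
On these intervals, $d\Delta=\Delta(b\,ds+z\cdot dB)$ with $b\ge-(L+1)$ and $|z|\le1$. Hence
$$\Delta_s\ge\Delta_t\exp\Big(-(L+\tfrac32)T+\int_t^sz\cdot dB\Big). \tag{3.1}$$
The induction can therefore continue, and $\Delta$ is positive at $\tau_\infty=\lim_k\tau_k$. After $\tau_\infty$ we use a constant control.

Suppose that $\tau_k<\tau$ for all $k$. Then $\Gamma^{a_k}$ is less than $\Delta_{\tau_k}/2$ at time $\tau_k$, and equals $\Delta_{\tau_{k+1}}$ at time $\tau_{k+1}$. Continuity of the paths and equicontinuity of the $\Gamma^a$ give $\Delta_{\tau_\infty}\le\Delta_{\tau_\infty}/2$, which is impossible. So $\tau_k=\tau$ eventually. ∎

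### 3.3 The approximate target problem

Define
$$W(t,x,y)=\inf_{\nu\in\mathcal U_t}\mathbb E[d_G(\hat X_T)],\qquad\underline V[G](t,x)=\inf\{y:\ W(t,x,y)=0\}.$$
This is a standard control problem with uniformly Lipschitz coefficients and a bounded Lipschitz cost. We use the following classical facts ([9, Chapter 3], [13, Chapters 3 and 4]):

- $W$ is continuous.
- $W(t,x,y)=\inf_\nu\mathbb E[W(\tau^\nu,\hat X_{\tau^\nu})]$ for any stopping times $\tau^\nu$ with values in $[t,T]$.
- $W\le\chi$ for every bounded lsc viscosity supersolution $\chi$ of
$$-\partial_t\chi-\inf_{a\in A}\hat L^a\chi=0,\qquad\chi(T,\cdot)\ge d_G. \tag{3.2}$$

Replacing $\chi$ by $\chi\wedge1$ extends the last fact to all nonnegative lsc supersolutions.

Since $W$ is nonincreasing in $y$, its zero set is the epigraph of $\underline V=\underline V[G]$. Thus $\underline V$ is lsc, $\underline V\le V$, and $\underline V(T,\cdot)=G$.

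The function $\underline V$ is also locally bounded below. Indeed, for $x$ in a compact set, $(X_T,Y^0_T)$ is bounded in $L^2$ uniformly in the control. As $G$ is locally bounded below, (2.2) gives $W\ge1/2$ for all sufficiently negative $y$. The same argument bounds $\underline V$ below globally when $G$, $\sigma_Y$ and $\lambda_Y(\cdot,0,\cdot)$ are bounded.

## 4 PDE characterisation

### 4.1 Dynamic programming equation

For $\varepsilon\ge0$, let $\mathcal N_\varepsilon(x,p)=\{a:|N^a(x,p)|\le\varepsilon\}$, and let $\mathcal D=\{(x,p):\mathcal N_0(x,p)\ne\emptyset\}$. With the convention $\sup\emptyset=-\infty$, set
$$F_\varepsilon(x,y,p,M)=\sup_{a\in\mathcal N_\varepsilon(x,p)}\Big\{\lambda_Y(x,y,a)-\lambda(x,a)\cdot p-\tfrac12\operatorname{Tr}\big(\sigma\sigma^\top(x,a)M\big)\Big\}.$$
Let $F^*$ and $F_*$ be the upper and lower relaxed limits of $F_\varepsilon$ as $\varepsilon\to0$. The function $F_*$ is the lsc envelope of $F_0$. By equicontinuity, $F^*=\lim_{\varepsilon\downarrow0}F_\varepsilon$. The system of [8] is
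$$\min\Big\{-\partial_tu_i+F_0(x,u_i,Du_i,D^2u_i)\,;\ u_i-\sup_{k<\bar K}u_{ik}\Big\}=0\quad\text{on }[0,T)\times\mathbb R^d, \tag{4.1}$$
with terminal data $(g_i)$.

We consider functions on $[0,T)\times\mathbb R^d$. We call them locally bounded if they are bounded for $x$ in compact sets. Their envelopes $u^*,u_*$ are defined on $[0,T]\times\mathbb R^d$ by limits from times less than $T$. For a payoff $G$, let $h^G$ equal $-\infty$ for $t<T$, and equal the upper semicontinuous (usc) envelope $G^*$ for $t=T$.

**Definition 4.1.** All functions $u,w,u_i,w_i$ below are locally bounded.

1. A function $w$ is a *scalar supersolution* if $-\partial_t\varphi+F^*\varphi\ge0$ wherever a test function $\varphi$ touches $w_*$ from below at a time $t<T$.
2. A function $u$ is a *subsolution above $h$* if the following holds at every point $(t,x)$ where $u^*>h$.
   - If $t<T$ and $\varphi$ touches $u^*$ from above there, then $-\partial_t\varphi+F_*\varphi\le0$.
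   - If $t=T$ and $\varphi\in C^2(\mathbb R^d)$ touches $u^*(T,\cdot)$ from above at $x$, then $(x,D\varphi(x))\notin\operatorname{int}\mathcal D$.
3. A *solution of the scalar problem with datum $G$* is a scalar supersolution $u$ with $u_*(T,\cdot)\ge G$ that is also a subsolution above $h^G$.
4. A family $(w_i)$ is a *supersolution of* (4.1) if each $w_i$ is a scalar supersolution, $w_{i,*}(T,\cdot)\ge g_i$, and $w_{i,*}\ge w_{ik,*}$ for $k<\bar K$.
5. A family $(u_i)$ is a *subsolution of* (4.1) if each $u_i$ is a subsolution above
$$h_i[u]=\max\Big\{\big(\sup_{k<\bar K}u_{ik}\big)^*,\ h^{g_i}\Big\}.$$
It is a *solution* if it is also a supersolution.

**Remark 4.1.** In [8], a whole family of test functions is used at once. If the functions are locally bounded uniformly in the label, as in the uniqueness theorem there, a test function for one label extends to such a family. The inequalities of [8] then imply the label-by-label inequalities above.

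At time $T$ we use $\operatorname{int}\mathcal D$ in place of the signed distance of [8]. Under the hypotheses of that uniqueness theorem, $\mathcal D$ is the whole space, and we recover the terminal condition used in it.

Our first result needs no structural assumption in its first two parts.

**Theorem 4.1.** *Suppose that each $\bar v_i$ is locally bounded, and put $\underline v_i=\underline V[G_i]$.*

1. *$\bar v$ is a solution of (4.1), and $\bar v_i$ solves the scalar problem with datum $G_i$.*
2. *$\underline v$ is the smallest supersolution of (4.1).*
3. *If $\lambda$ and $\sigma$ do not depend on $a$, and each $g_i^-$ has polynomial growth, then $\bar v=\underline v$ on $[0,T)\times\mathbb R^d$.*

For uniqueness we introduce the following condition.

**Assumption 4.1.**

1. The functions $\sigma_Y$ and $\lambda_Y(\cdot,0,\cdot)$ are bounded, and $\mathcal N_0(x,0)\ne\emptyset$ for all $x$.
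2. There are constants $c,C_0>0$ and a modulus $\omega$ with the following property. If $0<\theta\le c$ and $|N^a(x,e^\theta p)|\le c\theta$, then some $a'\in\mathcal N_0(x,p)$ satisfies
$$(1+|p|)\,|\sigma(x,a')-\sigma(x,a)|\le C_0\theta,$$
$$\lambda_Y(x,y,a')-\lambda(x,a')\cdot p\ \ge\ \lambda_Y(x,y,a)-\lambda(x,a)\cdot p-\omega(\theta)\quad\text{for all }y.$$

Here are two classes of examples. In both, $\lambda_Y(\cdot,0,\cdot)$ is bounded and $\mathcal C$ is a compact convex neighbourhood of the origin.

- *Controlled degenerate diffusions with bounded hedging.* Take $A=A_1\times\mathcal C$ and $\sigma_Y=a_2$, and let $\lambda,\sigma$ depend on $(x,a_1)$ in any way allowed by Assumption 2.1. Choose $a'=(a_1,\sigma(x,a_1)^\top p)$.
- *A large investor under portfolio constraints.* Take $m=d$, $A=\mathcal C$ and $\sigma_Y=\sigma(x,a)^\top a$. Suppose that $\sigma$ and $\sigma^{-1}$ are bounded and that $\sigma$ is Lipschitz in $a$. Choose $a'=p$.

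Both verifications rest on one observation. Suppose that $\mathcal C$ contains the ball of radius $\varrho$ about the origin, that $z\in\mathcal C$, and that $|z-e^\theta z'|\le\varrho\theta$. Then $z'\in\mathcal C$ by convexity, and $|z-z'|=O(\theta)$. The first class includes the model of Section 2.3 whenever the portfolio interval contains $0$ in its interior.

For comparison, the uniqueness theorem of [8] assumes the following, among other things.

**Assumption 4.2.** The functions $\lambda,\sigma$ do not depend on $a$, the set $\mathcal N_0(0,0)$ is nonempty, and
$$d_{\mathcal H}\big(\mathcal N_\varepsilon(x,p),\mathcal N_{\varepsilon'}(x',p')\big)\le C(|p-p'|+\varepsilon+\varepsilon')(1+|x|)+C|x-x'|.$$
Here $d_{\mathcal H}$ is the Hausdorff distance, taken to be infinite if either set is empty.

**Remark 4.2.** Assumption 4.2 makes every $\mathcal N_0(x,p)$ nonempty. Hence $\sigma(x)^\top p$ lies in the bounded set $\sigma_Y(x,A)$ for every $p$, and so $\sigma\equiv0$. It follows that
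$$F^*=F_*=f(x,y)-\lambda(x)\cdot p,\qquad f(x,y)=\sup_{a\in\mathcal N_0(x,0)}\lambda_Y(x,y,a).$$
The function $f$ is continuous, and $L$-Lipschitz in $y$.

We can now state the main result.

**Theorem 4.2.** *Consider either of the following cases.*

- **(a)** *Assumption 4.1 holds, and each $G_i$ is bounded and uniformly continuous. Call a function admissible if it is bounded.*
- **(b)** *Assumption 4.2 holds, each $G_i$ is continuous, and each $\bar v_i$ is locally bounded. Call a function admissible if it is locally bounded.*

*Then the following statements hold.*

1. *Each $\bar v_i$ is continuous on $[0,T)\times\mathbb R^d$ and has a continuous extension to $t=T$. It is the unique admissible solution of the scalar problem with datum $G_i$.*
2. *$\bar v$ is the smallest supersolution of (4.1).*
3. *A subsolution $u$ with admissible components satisfies $u\le\bar v$ if and only if*
$$\liminf_{n\to\infty}\ \sup_{[0,T)\times\mathbb R^d}\big(u_{i\ell_1\dots\ell_n}-\bar v_{i\ell_1\dots\ell_n}\big)\le0 \tag{4.2}$$
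*for every $i\in\mathcal I$ and every sequence $(\ell_n)$ with $0\le\ell_n<\bar K$.*

*In particular, $\bar v$ is the only solution of (4.1) with admissible components that satisfies (4.2).*

Part 1 determines $\bar v$ label by label, with no condition at infinity in the tree. The hypothesis on the $G_i$ in case (a) holds whenever $(g_i)$ is uniformly bounded and uniformly equicontinuous.

Case (b) contains the uniqueness theorem of [8]. There, $\bar v_j$ and $u_j$ tend to zero uniformly as $j$ leaves finite sets, which gives (4.2). Since $g_j=\bar v_j(T,\cdot)$, this decay also makes every $G_i$ continuous.

### 4.2 Viscosity properties

We prove parts 1 and 2 of Theorem 4.1. Fix $G=G_i$, and write $V=V[G]$ and $\underline V=\underline V[G]$. As usual, contact points may be assumed strict.

**Step 1: $V$ and $\underline V$ are scalar supersolutions.** Let $U$ be either function, and let $\varphi$ touch $U_*$ strictly from below at $z_0=(t_0,x_0)$, with $t_0<T$. Suppose that $-\partial_t\varphi+F^*\varphi<0$ at $z_0$. Since $\mathcal H^a\varphi(z_0)$ is bounded in $a$, for some large $R$ we have
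$$\inf_a\big(-\mathcal H^a\varphi+R|N^a\varphi|^2\big)(z_0)>0 .$$

Put $r=\varphi(t,x)-y$ and $\phi=r+Rr^2$. The last inequality says that $\inf_a(\partial_t+\hat L^a)\phi>0$ at $(z_0,\varphi(z_0))$. It remains true on a small neighbourhood $\{|(t,x)-z_0|<\varrho,\ |r|<\varrho\}$, where $\varrho<\min\{1/(2R),T-t_0\}$.

Let $\Sigma$ be the relative boundary of this neighbourhood, and let $\tau$ be the exit time. By strictness, $\phi\le-2\zeta$ on $\Sigma\cap\{y\ge U_*\}$ for some $\zeta>0$.

Choose $(z_n,y_n)\to(z_0,\varphi(z_0))$ with $y_n>U(z_n)$. For every control, Itô's formula gives
$$\phi(z_n,y_n)\le\mathbb E[\phi(\tau,\hat X_\tau)].$$
If $U=V$, Lemma 3.1(1) gives a control for which the right side is at most $-2\zeta$.

If $U=\underline V$, compactness gives $\phi\le-\zeta+CW$ on $\Sigma$. Since $W(z_n,y_n)=0$, the DPP for $W$ gives $\phi(z_n,y_n)\le-\zeta$. In both cases this contradicts $\phi(z_n,y_n)\to0$.

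**Step 2: the subsolution property for $t<T$.** Let $\varphi$ touch $V^*$ strictly from above at $z_0$, and suppose that $-\partial_t\varphi+F_*\varphi>0$ there. By the definition of $F_*$, the function $\varphi-\zeta$ satisfies the hypothesis of Lemma 3.2 on a small cylinder around $z_0$, for all small $\zeta>0$. We may also assume that $V^*\le\varphi-2\zeta$ on the lateral and upper boundary of the cylinder.

Choose $z_n\to z_0$ with $V(z_n)\to\varphi(z_0)$, and put $y_n=V(z_n)-1/n$. For large $n$ we have $y_n>\varphi(z_n)-\zeta$. Lemma 3.2 then gives a control with $Y_\tau>V(\tau,X_\tau)$. Lemma 3.1(2) yields $y_n\ge V(z_n)$, a contradiction.

**Step 3: the subsolution property at $T$.** Let $\varphi$ touch $V^*(T,\cdot)$ strictly from above at $x_0$. Suppose that $\varphi(x_0)>G^*(x_0)$ and $(x_0,D\varphi(x_0))\in\operatorname{int}\mathcal D$. Choose a ball $\mathcal O$ around $x_0$ and $\zeta>0$ such that
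$$\mathcal N_0(x,D\varphi(x))\ne\emptyset\ \text{ and }\ G\le\varphi-2\zeta\ \text{ on }\overline{\mathcal O},\qquad V^*(T,\cdot)\le\varphi-3\zeta\ \text{ on }\partial\mathcal O .$$

Put $\tilde\varphi=\varphi-\zeta+R(T-t)$. Take $R$ large and then $\varrho\le1/R$ small. Then $\mathcal H^a\tilde\varphi\ge0$ on $[T-\varrho,T]\times\overline{\mathcal O}$ for all $a$, and $V\le\varphi-2\zeta$ on the lateral boundary of this cylinder. Recall that $V(T,\cdot)=G$. The argument of Step 2, applied to $\tilde\varphi$ and to points $z_n\to(T,x_0)$ with times less than $T$, gives a contradiction.

**Step 4: minimality of $\underline V$.** Let $w$ be a scalar supersolution with $w_*(T,\cdot)\ge G$. Put
$$\rho(r)=\tfrac12\big(r+\sqrt{r^2+\varepsilon^2}\big),\qquad\chi(t,x,y)=e^{L(T-t)}\rho\big(w_*(t,x)-y\big).$$
The map $\rho$ is an increasing diffeomorphism onto $(0,\infty)$, with $\rho(r)\ge r^+$ and $|r|\rho'(r)\le\rho(r)$. In particular, $\chi(T,\cdot)\ge d_G$. We show that $\chi$ is a supersolution of (3.2).

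Let $\phi$ touch $\chi$ from below at $(t_0,x_0,y_0)$. Near this point, write $\phi=e^{L(T-t)}\rho(\Psi-y)$. Then $\Psi(t,x,y)\le w_*(t,x)$, with equality at the point. Thus $\partial_y\Psi=0$ there.

Let $p=D_x\Psi(t_0,x_0,y_0)$. The function
$$\varphi(t,x)=\Psi\big(t,x,y_0+p\cdot(x-x_0)\big)$$
touches $w_*$ from below and has gradient $p$. Hence there are controls $a_n$ with $N^{a_n}(x_0,p)\to0$ and $\liminf_n\mathcal H^{a_n}\varphi\ge0$.

Since $\sigma_Y-\sigma^\top p\to0$ along this sequence, $\hat L^{a_n}\Psi=L^{a_n}\varphi+o(1)$ at the contact point. Therefore $r=\Psi-y$ satisfies
$$(\partial_t+\hat L^{a_n})r\le\lambda_Y(x_0,\Psi,a_n)-\lambda_Y(x_0,y_0,a_n)+o(1)\le L|r|+o(1),$$
and its diffusion coefficient $-N^{a_n}(x_0,p)$ tends to zero. It follows that
$$(\partial_t+\hat L^{a_n})\phi\le e^{L(T-t_0)}L\big(|r|\rho'(r)-\rho(r)\big)+o(1)\le o(1).$$
This is the supersolution inequality, so $W\le\chi$. Take $y=w_*(t,x)$ and let $\varepsilon\to0$. We obtain $W(t,x,w_*(t,x))=0$, that is, $\underline V\le w_*$.

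**Step 5: the system.** Since $G_i\ge G_{ik}$, we have $\bar v_i\ge\bar v_{ik}$ and $\underline v_i\ge\underline v_{ik}$. Moreover,
$$\bar v_{i,*}(T,\cdot)\ge\underline v_{i,*}(T,\cdot)\ge G_i\ge g_i .$$
By Step 1, both families are supersolutions.

The same inequalities show that the usc function $h_i[\bar v](T,\cdot)$ dominates $\max\{g_i,\sup_kG_{ik}\}=G_i$. It therefore dominates $G_i^*$, and Steps 2 and 3 show that $\bar v$ is a subsolution.

Finally, any supersolution $(w_i)$ satisfies $w_{i,*}(T,\cdot)\ge w_{j,*}(T,\cdot)\ge g_j$ for all $j\in\mathcal I_i$. Step 4 gives $w_i\ge\underline v_i$. ∎

### 4.3 Uncontrolled positions

We prove part 3 of Theorem 4.1. Fix $(t,x)$ with $t<T$, and put $y=\underline v_i(t,x)$ and $\xi=G_i(X_T)$. The variable $\xi$ does not depend on the control.

**Step 1: penalisation.** Since $W(t,x,y)=0$ and $G_i$ is lsc, there are controlled processes $Y^n$ starting from $y$ with $\liminf_nY^n_T\ge\xi$ almost surely. Their suprema are bounded in $L^4$. Together with the growth assumption, this gives $\xi\in L^4$ and $Y^n_T\wedge\xi\to\xi$ in $L^2$.

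Define
$$f_k(x,y,z)=\sup_a\{\lambda_Y(x,y,a)-k|\sigma_Y(x,a)-z|\}.$$
These functions are Lipschitz in $(y,z)$ and decrease to a limit $f_\infty$. Let $Y^{(k)}$ solve the backward equation $dY=f_k(X,Y,Z)\,ds+Z\cdot dB$ with $Y_T=\xi$.

Call a process an $f_k$-supersolution if it satisfies these dynamics with an extra term $-dJ$, where $J$ is adapted and nondecreasing. Each $Y^n$ is an $f_k$-supersolution, and so is $Y^{(k')}$ for $k'\ge k$. Comparison and stability for Lipschitz backward equations show that $Y^{(k)}$ increases to a process $\bar Y$ with
$$\bar Y_t\le y,\qquad\bar Y_T=\xi,\qquad\mathbb E\sup_s|\bar Y_s|^2<\infty .$$

Peng's monotonic limit theorem [11] states that an increasing limit of continuous supersolutions for a Lipschitz generator is a càdlàg supersolution, provided its supremum is square integrable. Thus $\bar Y$ is an $f_k$-supersolution for every $k$. Its martingale part does not depend on $k$, and monotone convergence gives
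$$d\bar Y=f_\infty(X,\bar Y,Z)\,ds+Z\cdot dB-dJ .$$
Here $J$ is nondecreasing, and the drift is integrable along almost every path.

**Step 2: construction of a control.** Wherever $f_\infty$ is finite, its definition allows us to choose from a dense sequence of $A$ progressive controls $\nu^n$ with
$$|\sigma_Y(X,\nu^n)-Z|\le2^{-n},\qquad\lambda_Y(X,\bar Y,\nu^n)\ge f_\infty(X,\bar Y,Z)-2^{-n}.$$

Start $Y$ from $y'>y$, and put $\Delta=Y-\bar Y$. This process has no downward jumps. Begin with an index $n$ such that $2^{-n}<\Delta_t$. Use $\nu^n$ until $\Delta$ falls to $2^{-n}$, then switch to $\nu^{n+1}$, and so on.

The drift of $\Delta$ is at least $-(L+1)\Delta$, its volatility is at most $\Delta$, and the remaining term $dJ$ is nonnegative. So (3.1) holds. There are only finitely many switches, and $Y_T>\xi$. Theorem 2.1 gives $\bar v_i(t,x)\le y'$, and we let $y'\downarrow y$. ∎

### 4.4 Uniqueness

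Put $\varpi(t)=e^{(L+1)(T-t)}$. For functions $f,w$ on $[0,T]\times\mathbb R^d$, define
$$\langle f,w\rangle=\lim_{r\downarrow0}\ \sup_{t,\ |x-x'|\le r}\frac{(f(t,x)-w(t,x'))^+}{\varpi(t)} .$$

**Proposition 4.1.** *Let Assumption 4.1 hold. Let $u$ be a bounded subsolution above a usc function $h$, and let $w$ be a bounded scalar supersolution. Then*
$$\langle u^*,w_*\rangle\le\langle h,w_*\rangle .$$

In the proof we double the variables so that the gradient of $u$ is that of $w$ contracted by a factor $e^{-\theta}$. The number $\theta$ is tied to the penalty. It is large enough to restore the gradient constraint, and small enough that the resulting change of volatility is negligible.

*Proof.* Write $u=u^*$ and $w=w_*$. Suppose that $\mu_0:=\langle u,w\rangle>\langle h,w\rangle$. Put $\kappa=16L/c$. The constants $C$ below do not depend on $\delta$, $\beta$ or $n$.

**Step 1: doubling the variables.** Let $\psi(x)=1+\log(1+|x|^2)$, and set
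$$\phi(x,x')=\frac{|x-x'|^2}{2\delta}+\delta^{3/4}+\beta\psi(x),$$
$$\Phi_{\delta,\beta}(t,x,x')=\frac{u(t,x)-\kappa^{-1}\log\big(e^{\kappa w(t,x')}+\phi(x,x')\big)}{\varpi(t)} .$$
Let $\mu_{\delta,\beta}=\sup\Phi_{\delta,\beta}$. This supremum is attained when $\beta>0$. Moreover, $\mu_{\delta,\beta}\uparrow\mu_{\delta,0}$ as $\beta\downarrow0$, and $\liminf_{\delta\to0}\mu_{\delta,0}\ge\mu_0>0$.

For small parameters, $\phi$ is therefore bounded at the maximisers. At such a point,
$$\Phi_{\delta,0}-\Phi_{\delta,\beta}\le\mu_{\delta,0}-\mu_{\delta,\beta},$$
so $\beta\psi(x)\to0$ as $\beta\to0$. Fix $\beta=\beta(\delta)$ and a maximiser $(t,x,x')$ such that $\beta\psi(x)\le\delta$ and $\mu:=\mu_{\delta,\beta}\ge\mu_{\delta,0}-\delta$.

Put $\tilde u=u-\mu\varpi$. Then $e^{\kappa\tilde u}-e^{\kappa w}-\phi$ attains its maximum, zero, at $(t,x,x')$. At that point, set
$$r=|x-x'|,\qquad s=e^{\kappa w(t,x')},\qquad S=e^{\kappa\tilde u(t,x)},\qquad\theta=\log\frac Ss=\log\Big(1+\frac\phi s\Big).$$

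Since $\phi$ is bounded, $r\to0$ as $\delta\to0$. The identity $\varpi(t)\mu=u(t,x)-w(t,x')-\theta/\kappa$ and the definition of $\mu_0$ then give
$$\mu\to\mu_0,\qquad\theta\to0,\qquad r^2/\delta\to0. \tag{4.3}$$
They also give $u(t,x)>h(t,x)$ for small $\delta$. The numbers $s,S$ stay in a compact subset of $(0,\infty)$.

**Step 2: the two gradients.** Put
$$P=\frac{x-x'}\delta,\qquad p=\frac P{\kappa s},\qquad q=\frac{P+\beta D\psi(x)}{\kappa S}.$$
Thus $e^\theta q=p+\beta D\psi(x)/(\kappa s)$. Since $|\sigma^\top D\psi|\le C$, every $a$ satisfies
$$|N^a(x,e^\theta q)|\le|N^a(x',p)|+Lr+\frac{Lr^2}{\kappa s\delta}+C\beta .$$

For small $\delta$ we have $\phi/(2s)\le\theta\le\phi/s$. By the choice of $\kappa$, the third term on the right is at most $c\theta/4$. Also $r\le\delta^{1/8}\phi$ by the arithmetic–geometric mean inequality, and $\beta\le\delta^{1/4}\phi$. Hence, for small $\delta$,
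$$|N^a(x,e^\theta q)|\le|N^a(x',p)|+\tfrac12c\theta\qquad\text{for all }a. \tag{4.4}$$

In the other direction, $\theta\le C(r^2/\delta+\delta^{3/4})$ and $1+|q|\ge(1+r/\delta)/C$. Therefore
$$\frac1\delta\Big(\frac\theta{1+|q|}\Big)^2\le C\Big(\frac{r^2}\delta+\delta^{1/2}\Big). \tag{4.5}$$

**Step 3: the case $t=T$ is impossible.** Suppose that $t=T$. Step 1 gives a smooth function $\varphi$ touching $w(T,\cdot)$ from below at $x'$ with gradient $p$. We may make the contact strict on a closed ball. We first show that $\inf_a|N^a(x',p)|=0$.

Choose $\varepsilon_n\downarrow0$ and $\xi_n\to x'$ such that $w(T-\varepsilon_n,\xi_n)\to w(T,x')$. Minimise
$$w(t',\xi)-\varphi(\xi)+\frac{T-t'}{\sqrt{\varepsilon_n}}+\frac{\varepsilon_n^2}{T-t'}$$
over $t'<T$ and $\xi$ in the ball. The value at $(T-\varepsilon_n,\xi_n)$ tends to zero, so the minimisers converge to $(T,x')$. At each of them the supersolution inequality forces $F^*>-\infty$, that is, $\inf_a|N^a\varphi|=0$. This condition passes to the limit.

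By (4.4), some $a$ satisfies $|N^a(x'',e^\theta q'')|<c\theta$ for all $(x'',q'')$ near $(x,q)$. Assumption 4.1(2) gives $(x,q)\in\operatorname{int}\mathcal D$. But $u(T,\cdot)$ is touched from above at $x$ with gradient $q$, and $u(T,x)>h(T,x)$. This contradicts Definition 4.1(2).

**Step 4: the viscosity inequalities.** Now $t<T$. Since $F_*$ may equal $-\infty$, we double the time variable too. Maximise
$$e^{\kappa\tilde u(t_1,\xi)}-e^{\kappa w(t_2,\xi')}-\phi(\xi,\xi')-n(t_1-t_2)^2-(t_1-t)^2-|\xi-x|^4-|\xi'-x'|^4 .$$
As $n\to\infty$, the maximisers $(t_n,x_n,t_n',x_n')$ converge to $(t,x,t,x')$, and the values of $u$ and $w$ converge too. Since $h$ is usc, $u>h$ at $(t_n,x_n)$ and at all nearby points with nearby values of $u$. In this step and the next, $o(1)$ refers to $n\to\infty$ with $\delta$ fixed.

The theorem on sums [7, Theorem 3.2] gives numbers $b_n$ and symmetric matrices $M_n,M_n'$ with
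$$\begin{pmatrix}M_n&0\\0&-M_n'\end{pmatrix}\le\frac3\delta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}. \tag{4.6}$$
Up to errors $o(1)$, the triple $(b_n,P+\beta D\psi(x),M_n+\beta D^2\psi(x))$ is a limiting superjet of $e^{\kappa\tilde u}$ at $(t_n,x_n)$. Likewise, $(b_n,P,M_n')$ is a limiting subjet of $e^{\kappa w}$ at $(t_n',x_n')$.

For a smooth function $z$ and $Z=e^{\kappa z}$, we have
$$\kappa Z\,\mathcal H^az=-\partial_tZ+\kappa Z\,\Xi(x,z,Dz,a)-\tfrac12\operatorname{Tr}(\sigma\sigma^\top D^2Z),$$
where
$$\Xi(x,y,p,a)=\lambda_Y(x,y,a)-\lambda(x,a)\cdot p+\tfrac\kappa2|\sigma(x,a)^\top p|^2 .$$
The supersolution inequality thus provides controls $a_n$ with $N^{a_n}(x',p)\to0$ and
$$-b_n+\kappa s\,\Xi(x',w(t,x'),p,a_n)-\tfrac12\operatorname{Tr}\big(\sigma\sigma^\top(x_n',a_n)M_n'\big)\ge o(1). \tag{4.7}$$

Since $\lambda_Y$ is $L$-Lipschitz in $y$, the function $\tilde u$ satisfies $-\partial_t\tilde u+F_*\tilde u\le-\mu$ in the viscosity sense where $u>h$. Recall that $F_*$ is the lsc envelope of $F_0$. So there are points $(x_n'',q_n)\to(x,q)$ such that, for all $a'\in\mathcal N_0(x_n'',q_n)$,
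$$-b_n+\kappa S\,\Xi(x,\tilde u(t,x),q,a')-\tfrac12\operatorname{Tr}\big(\sigma\sigma^\top(x_n'',a')M_n\big)\le-\kappa S\mu+C\beta+o(1). \tag{4.8}$$
Here we used $|\operatorname{Tr}(\sigma\sigma^\top D^2\psi)|\le C$.

**Step 5: conclusion.** By (4.4), $|N^{a_n}(x_n'',e^\theta q_n)|\le c\theta$ for large $n$. Let $a_n'\in\mathcal N_0(x_n'',q_n)$ be given by Assumption 4.1(2), and use it in (4.8).

By (4.6) and (4.5), the difference of the trace terms satisfies
$$\begin{aligned}
\operatorname{Tr}\big(\sigma\sigma^\top(x_n'',a_n')M_n\big)-\operatorname{Tr}\big(\sigma\sigma^\top(x_n',a_n)M_n'\big)&\le\frac3\delta|\sigma(x_n'',a_n')-\sigma(x_n',a_n)|^2\\
&\le C\Big(\frac{r^2}\delta+\delta^{1/2}\Big)+o(1).
\end{aligned}$$

For the terms in $\Xi$, we use three facts.

- The vectors $\sigma(x',a_n)^\top p$ and $\sigma(x,a_n')^\top q$ both lie within $C(\theta+r)+o(1)$ of the bounded vector $\sigma_Y(x,a_n)$.
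- By Assumption 4.1(2), replacing $a_n'$ by $a_n$ in $\lambda_Y-\lambda\cdot q$ costs at most $\omega(\theta)+o(1)$. After this replacement,
$$\big|S\lambda(x,a_n)\cdot q-s\lambda(x',a_n)\cdot p\big|\le C(r^2/\delta+\beta).$$
- The function $\lambda_Y$ is bounded for bounded $y$, and $|S-s|+|\tilde u(t,x)-w(t,x')|\le C\theta$.

Subtract (4.7) from (4.8) and let $n\to\infty$. We obtain
$$\kappa S\mu\le C\big(\omega(\theta)+\theta+r+r^2/\delta+\delta^{1/2}\big).$$
By (4.3), the right side tends to zero as $\delta\to0$, while the left side stays bounded away from zero. This is a contradiction. ∎

Under Assumption 4.2 the equation is of first order, and no growth condition is needed.

**Lemma 4.1.** *Under Assumption 4.2, Proposition 4.1 holds for locally bounded $u,w$, with $\langle f,w\rangle$ replaced by $\sup(f-w)^+/\varpi$.*

*Proof.* Put $\vartheta(x)=\sqrt{1+|x|^2}$, and choose $R$ with $|\lambda|\le R\vartheta$. Suppose that the conclusion fails at some point.

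Choose a smooth nondecreasing $\zeta\ge0$ such that $\zeta(e^{-Rt}\vartheta(x))$ vanishes at that point, and such that
$$(u^*-w_*)/\varpi-\zeta(e^{-Rt}\vartheta(x))\to-\infty\qquad\text{as }|x|\to\infty .$$
This function attains a maximum $\mu>\sup(h-w_*)^+/\varpi$, at a point where $u^*>h$.

Since $\mathcal D$ is the whole space and contact points are dense in the graph of $u^*(T,\cdot)$, we have $u^*(T,\cdot)\le h(T,\cdot)$. So the maximum occurs before $T$.

By the choice of $R$, the function $w_*+\varpi(\mu+\zeta)$ is a strict supersolution of the equation in Remark 4.2, and it touches $u^*$ from above. As $f$ is continuous and $\lambda$ is Lipschitz, the usual first-order doubling of variables near the contact point gives a contradiction. ∎

**Proof of Theorem 4.2.** In case (b), read $\langle\cdot,\cdot\rangle$ as in Lemma 4.1.

**Step 1: boundedness in case (a).** Apply Lemma 3.2 on $[0,T)\times\mathbb R^d$ to $\varphi=R\varpi$, where $R$ bounds $|G_i|$ and $|\lambda_Y(\cdot,0,\cdot)|$. This gives $\bar v_i\le R\varpi$. Section 3.3 bounds $\underline v_i$ below. Hence both functions are bounded.

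**Step 2: the scalar problem.** We have $\underline v_{i,*}(T,\cdot)\ge G_i$. The continuity of $G_i$, which is uniform in case (a), gives $\langle h^{G_i},\underline v_{i,*}\rangle=0$. By Proposition 4.1 or Lemma 4.1, every admissible subsolution $u$ above $h^{G_i}$ satisfies $\langle u^*,\underline v_{i,*}\rangle=0$.

Apply this to $u=\bar v_i\ge\underline v_i$, using Theorem 4.1. We obtain $\bar v_i^*=\bar v_{i,*}=\underline v_{i,*}$ on $[0,T]\times\mathbb R^d$. Denote this continuous function by $w_i$. It also satisfies $\langle w_i,w_i\rangle=0$.

Together with Step 4 of Section 4.2 and Theorem 4.1(2), this proves parts 1 and 2.

**Step 3: the labels.** Condition (4.2) is clearly necessary. Conversely, let $u$ be a subsolution with admissible components, and put
$$\Lambda_i=\sup\frac{(u_i-w_i)^+}{\varpi},\qquad\Lambda=\sup_{k<\bar K}\Lambda_{ik},$$
with $\Lambda=0$ if $\bar K=0$.

Suppose that $\Lambda<\infty$. Then $u_{ik}\le w_{ik}+\Lambda\varpi\le w_i+\Lambda\varpi$ for all $k<\bar K$. Since $w_i$ is continuous and $w_i(T,\cdot)\ge g_i$, it follows that $h_i[u]\le w_i+\Lambda\varpi$. Hence $\langle h_i[u],w_i\rangle\le\Lambda$, and the comparison result gives
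$$\Lambda_i\le\sup_{k<\bar K}\Lambda_{ik}.$$
This inequality is trivial if $\Lambda=\infty$.

If $\Lambda_i>\eta>0$, some child of $i$ therefore also has $\Lambda_{ik}>\eta$. Iterating produces a ray along which (4.2) fails. Thus (4.2) implies $\Lambda_i=0$ for every $i$. ∎

### 4.5 Counterexamples

We first show that none of three restrictions in Theorem 4.2(a) can simply be dropped.

**Proposition 4.2.**

1. *If $\bar K\ge1$ and each $\bar v_i$ is locally bounded, then (4.1) has infinitely many solutions.*
2. *Without Assumption 4.1(2), uniqueness can fail among bounded solutions satisfying (4.2).*
3. *In case (a), boundedness of the solutions cannot be replaced by linear growth.*

*Proof.* (1) For $\eta>0$, put $u_j=\bar v_\varnothing+\eta\varpi$ for $j\in\mathcal I_\varnothing$, and $u_j=\bar v_j$ otherwise. This is a supersolution. For $j\in\mathcal I_\varnothing$, the subsolution condition is void because $u_j=u_{j0}$.

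(2) In Section 2.3 we have $\mathcal D=\mathbb R\times[0,1]$. Put $u_\varnothing=\bar v_\varnothing+1$ and leave the other components unchanged. This is a supersolution because $\lambda_Y$ does not depend on $y$. By (2.4), every test function has zero gradient at the contact point. Since $(x,0)\notin\operatorname{int}\mathcal D$, we have $F_*=-\infty$ there, and the subsolution conditions hold.

(3) Take $d=m=1$, $A=[-1,1]$, $\lambda=\lambda_Y=0$, $\sigma=1$, $\sigma_Y=a$ and $g_i=0$. Then $\bar v=0$. Put $u_\varnothing(t,x)=\mathbb E|x+B_{T-t}|$, and $u_j=0$ for all other $j$. The function $u_\varnothing$ solves the heat equation with $|Du_\varnothing|<1$. At time $T$ it is positive only where its gradient is $\pm1$, that is, on the boundary of $\mathcal D$. So $u$ is a second solution. ∎

One might still hope that, under Assumption 2.1 alone, $\bar v$ is the smallest solution or is selected by the equation in some other way. This is false.

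**Proposition 4.3.** *There are two problems satisfying Assumption 2.1, with compact control sets, that have the same operators $F_\varepsilon$, the same sets $\{N^a(x,p):a\in A\}$ and the same payoffs, but different value functions. One value function is identically $T-t$. The other lies between $0$ and $T-t$, and vanishes at $x=0$.*

*Proof.* Take $d=2$, $m=1$, $g_i=0$, and
$$dX^1=a\,ds,\qquad dX^2=|X^1|\,ds+X^2\,dB,\qquad dY=-(|X^2|\wedge1)\,ds .$$
Consider $A=\{-1,1\}$ and $A=[-1,1]$. The quantity $N^a=-x_2p_2$ does not depend on $a$, and the expression defining $F_\varepsilon$ is affine in $a$. The two problems thus have the same equation. By Theorem 2.1, their values are
$$\inf_\nu\ \operatorname*{ess\,sup}\int_t^T(|X^2_s|\wedge1)\,ds\ \in[0,T-t].$$
For $A=[-1,1]$, the control $a=0$ gives the value $0$ at $x=0$.

Now let $A=\{-1,1\}$, and fix any control. For $t\le s\le s'$,
$$X^2_{s'}=\mathcal E_{s'}\Big(X^2_s+\int_s^{s'}\mathcal E_r^{-1}|X^1_r|\,dr\Big),\qquad\mathcal E_r=e^{B_r-B_s-(r-s)/2}.$$
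Since $|\dot X^1|=1$ almost everywhere, $X^1$ is nonzero at almost every time. Hence $\mathbb P(X^2_s\ne0)>0$ for all $s>t$ close to $t$. This follows from the formula if $x_2\ge0$, and from continuity if $x_2<0$.

Condition on the past at such a time $s$, with $X^2_s\ne0$, and fix a small $\varepsilon>0$. Wiener measure has full support, so with positive probability
$$(|x_1|+T)\int_s^T\mathcal E_r^{-1}dr\le\tfrac12|X^2_s|\qquad\text{and}\qquad\mathcal E\ge2/|X_s^2|\ \text{ on }[s+\varepsilon,T].$$
On this event, $|X^2|\ge1$ on $[s+\varepsilon,T]$. Letting $\varepsilon\downarrow0$ and $s\downarrow t$ shows that the value is $T-t$. ∎

In this example $\mathcal D=\{x_2p_2=0\}$ has empty interior, so the selection assumption of [5, 8] holds vacuously. Only the drift is controlled. The example therefore also shows that Theorem 4.1(3) cannot be extended to controlled drifts.
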